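\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bs}{Bs}

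\begin{document}

\title[Multilinear polynomials and birational rigidity]
{Multilinear polynomials and birational rigidity of singular Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Fernex's theorem on the birational superrigidity of Fano hypersurfaces of index one with singularities of type $(\delta,\nu)$. The local part of the argument is reduced to one identity between differential forms, which shows that multilinear polynomials of low degree remain linearly independent modulo a certain multiplier ideal. No Mather discrepancies, generic projections, or degenerations are used. The same proof allows $\delta$ and $\nu$ to grow linearly with the dimension, rather than as its square root.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety with $\QQ$-factorial terminal singularities and Picard number one is \emph{birationally superrigid} if every birational map from it to a Mori fiber space is an isomorphism. This very strong form of irrationality first appeared in the work of Iskovskikh and Manin on quartic threefolds \cite{IM71}. After contributions of Pukhlikov, Cheltsov, Corti, and de Fernex--Ein--Musta\c{t}\u{a}, it was proved in \cite{dF13} for all smooth hypersurfaces of degree $N\ge 4$ in $\PP^N$. We refer to \cite{Kol19} for the history.

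Singular points can destroy superrigidity, as one sees by projecting from a point of multiplicity $N-1$ or $N-2$. De Fernex showed in \cite{dF17} that this cannot happen if the singularities are small compared with $N$, their size being measured as follows.

\begin{defi}\label{d:type}
Let $\delta\ge-1$ and $\nu\ge1$ be integers. A closed point $P$ of a hypersurface $V\subset\PP^N$ is a \emph{singularity of type $(\delta,\nu)$} if $\dim\Sing V\le\delta$ near $P$, and the section $X$ of $V$ by $\min\{\delta+2,\dim V\}$ general hyperplanes through $P$ satisfies
\[
(\fm_{X,P})^{\nu-1}\subset\overline{\Jac_X}\quad\text{in }\cO_{X,P}.
\]
Here $\Jac_X$ is the Jacobian ideal and the bar denotes integral closure.\footnote{In \cite{dF17}, $X$ is called a general complete intersection through $P$. As in the proof given there, we take this to mean a general linear section.}
\end{defi}

\begin{thm}[{\cite[Theorem~1.3]{dF17}}]\label{t:dF}
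Let $V\subset\PP^N$ be a hypersurface of degree $N$ all of whose singularities are of type $(\delta,\nu)$, where $\delta\ge-1$ and $\nu\ge1$. If
\[
2\delta+\nu+7\le\frac{2(N+1)}{\sqrt N},
\]
then $V$ is a factorial terminal Fano variety of Picard number one, and it is birationally superrigid. Consequently $V$ is irrational and $\Bir(V)=\Aut(V)$.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.

The original proof has a global half and a local half. The global half starts from a linear system violating the Noether--Fano inequality, restricts it to the section $X$, doubles its coefficient, and bounds the colength of the resulting multiplier ideal from above by Nadel vanishing. The local half is the harder one. It constructs a divisor with a large center on the blow-up of $P$, bounds a ratio of valuations from both sides, passes to Mather log discrepancies, and concludes with an inequality for generic projections from \cite{dFM15}. To our knowledge, this argument and its adaptation to complete intersections \cite{Suz17} are the only proofs of Theorem~\ref{t:dF} in its full generality.

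For smooth hypersurfaces, Zhuang \cite{Zhu20} found that the local half can be replaced by a lower bound on the same colength. He obtains it by degenerating to a monomial ideal, using the semicontinuity of log canonical thresholds and Howald's description of the thresholds of monomial ideals, and counting lattice points. Liu and Zhuang \cite{LZ21} and de Fernex \cite{dF21} extended this approach to singular points by means of further degenerations, under hypotheses on the tangent cones.

We keep the global half and Zhuang's strategy, but we prove the lower bound directly, at smooth and singular points alike. If $g(x_1,\dots,x_n)$ has degree at most one in each variable and total degree $k$, then, after renumbering the variables, the form
\[
\frac{dx_1\wedge\dots\wedge dx_n}{g\,x_{k+1}\cdots x_n}
\]
is a constant times a wedge product of logarithmic differentials. It therefore has at most a simple pole along any divisor. This keeps $g$ out of the multiplier ideal as soon as $k\le n-\nu+1$, and this observation is the whole local half of our proof. Counting such polynomials gives the following criterion.

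\begin{thm}\label{t:main}
Let $N$, $\delta\ge-1$ and $\nu\ge1$ be integers, set $n:=N-\delta-3$, and assume that $\nu\le n+1$ and
\begin{equation}\label{eq:main}
\sum_{k=0}^{n-\nu+1}\binom nk>\binom{N+1}{\delta+3}.
\end{equation}
Then the conclusions of Theorem~\ref{t:dF} hold for every hypersurface $V\subset\PP^N$ of degree $N$ all of whose singularities are of type $(\delta,\nu)$.
\end{thm}

An elementary estimate shows that the hypothesis of Theorem~\ref{t:dF} implies \eqref{eq:main}. For instance, in the first case $(N,\delta,\nu)=(7,-1,1)$ the inequality reads $32>28$. For large $N$ the criterion covers much more.

\begin{cor}\label{c:linear}
For all sufficiently large $N$, the conclusions of Theorem~\ref{t:dF} hold whenever $\delta\le N/5$ and $\nu\le N/3$.
\end{cor}

A singular point is \emph{semi-homogeneous}, or ordinary, if its projectivized tangent cone is smooth.

\begin{cor}\label{c:ordinary}
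For $N\ge13$, a hypersurface of degree $N$ in $\PP^N$ whose singular points are all semi-homogeneous of multiplicity at most $N-6$ is birationally superrigid.
\end{cor}

This last statement was proved for $N\ge251$, together with K-stability, in \cite[Theorem~1.2]{LZ21}.

Section~\ref{s:type} contains the local argument, which is the new part of the paper. In Section~\ref{s:cor} we deduce Theorem~\ref{t:dF} and the corollaries from Theorem~\ref{t:main}. Section~\ref{s:tools} states the standard results that we use, none of which is taken from \cite{dF17}. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. We work over $\CC$.

\section{Singularities of type $(\delta,\nu)$ and multilinear polynomials}\label{s:type}

Let $X$ be a normal variety with $K_X$ Cartier. A \emph{divisor over $X$} is a prime divisor $E$ on a resolution $X'\to X$. Its image in $X$ is its \emph{center}, and $E$ is \emph{exceptional} if the center has codimension at least $2$. We consider pairs $(X,Z)$, where $Z=\sum c_iZ_i$ is a formal combination of proper closed subschemes with rational coefficients $c_i\ge0$. Writing $\val_E(Z):=\sum c_i\val_E(I_{Z_i})$, the \emph{log discrepancies} are
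\[
a_E(X):=1+\ord_E(K_{X'/X}),\qquad a_E(X,Z):=a_E(X)-\val_E(Z).
\]
The stalk at a point $P$ of the \emph{multiplier ideal} $\cJ(X,Z)$ consists of those $g\in\cO_{X,P}$ such that
\begin{equation}\label{eq:J}
\val_E(g)+a_E(X,Z)>0\quad\text{for every $E$ whose center contains $P$.}
\end{equation}

In the rest of this section, $X\subset\AA^{n+1}$ is a normal hypersurface through the origin $P$, with equation $h(x_0,\dots,x_n)=0$. Thus $\Jac_X\subset\cO_X$ is generated by the derivatives $\partial h/\partial x_i$. We call a polynomial \emph{multilinear} if it has degree at most one in each variable. It need not be homogeneous.

\begin{lem}\label{l:key}
Let $E$ be a divisor over $X$ with center $P$, and number the coordinates so that $\val_E(\partial h/\partial x_0)=\val_E(\Jac_X)$. Then every nonzero multilinear polynomial $g\in\CC[x_1,\dots,x_n]$ of degree $k$ satisfies
\[
\val_E(g)\le a_E(X)+\val_E(\Jac_X)-(n-k)\val_E(P).
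\]
\end{lem}

\begin{proof}
Since $\partial h/\partial x_0\ne0$, the functions $x_1,\dots,x_n$ are algebraically independent on $X$. By adjunction, the canonical sheaf of $X$ is generated by
\[
\omega=\frac{dx_1\wedge\dots\wedge dx_n}{\partial h/\partial x_0},
\]
so that $\ord_E(\omega)=a_E(X)-1$.

After permuting $x_1,\dots,x_n$, we may assume that the monomial $x_1\cdots x_k$ occurs in $g$. Set
\[
g_k:=g,\qquad g_{i-1}:=\partial g_i/\partial x_i\quad(i=k,\dots,1).
\]
As $\deg g=k$, the polynomial $g_0$ is a nonzero constant, and so no $g_i$ is zero. As $g$ is multilinear, $g_i$ does not involve $x_{i+1},\dots,x_k$. Hence the matrix $(\partial g_i/\partial x_j)_{1\le i,j\le k}$ is triangular, with diagonal entries $g_0,\dots,g_{k-1}$. This gives
\begin{equation}\label{eq:dlog}
\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_k}{g_k}\wedge
\frac{dx_{k+1}}{x_{k+1}}\wedge\dots\wedge\frac{dx_n}{x_n}
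=\frac{g_0\cdot\partial h/\partial x_0}{g\,x_{k+1}\cdots x_n}\;\omega .
\end{equation}
The left-hand side has at most a simple pole along $E$. Indeed, if $t$ is a local equation of $E$, then at the generic point of $E$ each factor is a multiple of $dt/t$ plus a regular form. Taking orders along $E$ in \eqref{eq:dlog}, we find
\[
-1\le\val_E(\Jac_X)-\val_E(g)-\sum_{j>k}\val_E(x_j)+a_E(X)-1,
\]
and the lemma follows since $\val_E(x_j)\ge\val_E(P)$.
\end{proof}

\begin{prop}\label{p:colength}
Assume that $(\fm_{X,P})^{\nu-1}\subset\overline{\Jac_X}$ in $\cO_{X,P}$, and that $a_E(X,Z)\le0$ for some divisor $E$ over $X$ with center $P$. Then
\[
\dim_\CC\,\cO_{X,P}/\cJ(X,2Z)_P\ \ge\ \sum_{k=0}^{n-\nu+1}\binom nk .
\]
\end{prop}

\begin{proof}
Number the coordinates as in Lemma~\ref{l:key}. The right-hand side is the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ of degree at most $n-\nu+1$. Let $g$ be a nonzero element of this space. The first assumption gives $\val_E(\Jac_X)\le(\nu-1)\val_E(P)$, so $\val_E(g)\le a_E(X)$ by the lemma. Therefore
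\[
\val_E(g)+a_E(X,2Z)\le 2a_E(X)-2\val_E(Z)=2a_E(X,Z)\le0,
\]
and $g\notin\cJ(X,2Z)_P$ by \eqref{eq:J}. Thus the space injects into the quotient.
\end{proof}

\begin{rmk}
Several earlier ideas are close to these. When $X$ is a coordinate hyperplane, Lemma~\ref{l:key} is a sharpened form of the fact that multilinear polynomials define log canonical divisors. That fact is proved in \cite[Lemma~3.3]{BMW24} by induction on the dimension. Treating linearly occurring variables one at a time is also a familiar device for Feynman integrals \cite{Bro09}. For $\nu=1$, our bound $2^n$ corresponds to Zhuang's count of the vertices of the unit cube, made after passing to a monomial ideal \cite[Section~3]{Zhu20}. The idea of injecting a space of polynomials into the quotient by the multiplier ideal already appears, with a different space, in \cite[Section~5]{dF17}. Finally, the sum $a_E(X)+\val_E(\Jac_X)$ is the Mather log discrepancy used there, though we need none of its properties.
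\end{rmk}

\section{Proofs of Theorem~\ref{t:dF} and of the corollaries}\label{s:cor}

Granting Theorem~\ref{t:main}, it remains in each case to check \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{t:dF}]
Set $d:=\delta+3\ge2$. Squaring the hypothesis gives
\[
(2d+\nu+1)^2\le4N+8+4/N.
\]
The left-hand side is an integer and is at least $36$. Hence $N\ge7$, and the term $4/N$ can be dropped. Since $(2d+\nu+1)^2\ge4(d+1)^2+8(\nu-1)$, we can write
\[
N+1=d(d+2)+j\qquad\text{with }j\ge2(\nu-1).
\]
For $b\ge d(d+2)\ge4d$ we have $\binom{b+1}d/\binom bd=\frac{b+1}{b+1-d}<\frac43<\sqrt2$. Using also $d(d+2)\le2^{d+1}$ and $d!\ge2$, we get
\[
\binom{N+1}d\le2^{j/2}\binom{d(d+2)}d<2^{\,j/2+d(d+1)-1}.
\]
On the other hand, $m:=n-\nu+1=d(d+1)+j-\nu$ is at least $j/2+d(d+1)-1$. Thus $0\le m\le n$, and
\[
\sum_{k=0}^m\binom nk\ge2^m>\binom{N+1}d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:linear}]
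We have $n\ge4N/5-3$, so $\nu\le n/2$ for large $N$. The left-hand side of \eqref{eq:main} is then at least $2^{n-1}\ge2^{0.8N-4}$. By the binomial expansion of $(1+\frac14)^{N+1}$, the right-hand side is at most $4^{\delta+3}(5/4)^{N+1}\le80\cdot2^{0.73N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ordinary}]
Semi-homogeneous singularities are isolated. Let $P$ be one of them, of multiplicity $\mu$, and let $X$ be cut out by two general hyperplanes through $P$. By Bertini's theorem, the projectivized tangent cone of $X$ at $P$ is smooth of degree $\mu$, so the partial derivatives of its equation have no common zero. Hence $\Jac_X$ and $(\fm_{X,P})^{\mu-1}$ generate the same ideal sheaf near the exceptional divisor of the blow-up of $P$, and they have the same integral closure at $P$. Thus all singularities are of type $(0,N-6)$.

Here $n=N-3$ and $n-\nu+1=4$. Since $\binom{n+4}3=\binom n3+4\binom n2+6n+4$, inequality \eqref{eq:main} becomes
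\[
\binom n4>3\binom n2+5n+3.
\]
For $n=10$ this reads $210>188$. It persists for larger $n$: after division by $\binom n2$, the left-hand side increases with $n$ and the right-hand side decreases.
\end{proof}

\section{Log discrepancies and multiplicities}\label{s:tools}

A pair $(X,Z)$ is \emph{klt} if $a_E(X,Z)>0$ for all $E$. Its non-klt locus is the zero set of $\cJ(X,Z)$. The pair is \emph{canonical} (resp.\ \emph{terminal}) if $a_E(X,Z)\ge1$ (resp.\ $>1$) for all exceptional $E$. We write $Z|_Y$ for the scheme-theoretic restriction of $Z$ to a subvariety $Y$.

We begin with the Noether--Fano inequality and Nadel vanishing.

\begin{thm}[\cite{IM71}, \cite{Cor95}]\label{t:NF}
Let $V$ be a $\QQ$-factorial terminal Fano variety of Picard number one. If $V$ is not birationally superrigid, then there are a rational number $r>0$ and a linear system $\cH$ without fixed components such that $\cH\sim_\QQ-rK_V$ and $(V,\frac1r\Bs\cH)$ is not canonical.
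\end{thm}

\begin{thm}[{\cite[Theorem~9.4.17]{Laz04}}]\label{t:Nadel}
Let $X$ be a normal projective variety with $K_X$ Cartier, $Z\subset X$ a proper closed subscheme, and $t>0$ a rational number. Let $A$ and $L$ be Cartier divisors such that $\cO_X(A)\otimes I_Z$ is globally generated and $L-K_X-tA$ is ample. Then $H^1(X,\cJ(X,tZ)\otimes\cO_X(L))=0$.
\end{thm}

We need inversion of adjunction only in its classical form, which we adapt to our setting.

\begin{prop}\label{p:inv}
Let $V\subset\PP^N$ be a normal hypersurface, $B\subset V$ a closed subscheme of codimension at least $2$, and $t>0$ a rational number. Let $X\subset V$ be cut out by $j\le\dim V-2$ general hyperplanes through a point $P\in V$. If $(X,tB|_X)$ is klt near $P$, then $(V,tB+jP)$ is klt near $P$.
\end{prop}

\begin{proof}
By Bertini's theorem, the intermediate sections are hypersurfaces regular in codimension one, hence normal, and $B$ has codimension at least $2$ in each of them. By induction it suffices to prove the following. Let $H\subset Y$ be two consecutive sections, and let $Z=tB|_Y+iP$ with $i\ge0$. If $(H,Z|_H)$ is klt near $P$, then so is $(Y,Z+P)$.

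Shrink $Y$ to an affine neighborhood of $P$. In $Z$, replace each subscheme by the average of the divisors of a large number of general elements of its ideal. This yields an effective $\QQ$-divisor $\Delta$ with $\val_E(\Delta)\ge\val_E(Z)$ for all $E$. By Bertini's theorem on a log resolution of $(H,Z|_H)$, the pair $(H,\Delta|_H)$ is still klt near $P$. Now \cite[Theorem~5.50]{KM98} says that $(Y,H+\Delta)$ is plt near $P$. That is, after shrinking $Y$, we have $a_E(Y,H+\Delta)>0$ for all exceptional $E$. Since $\val_E(H)\ge\val_E(P)$, it follows that $a_E(Y,Z+P)>0$ for these $E$. All other $E$ have $a_E(Y,Z+P)=1$.
\end{proof}

We denote by $e_Q(Z)$ the multiplicity of a pure-dimensional scheme $Z$ at a closed point $Q$, with $e_Q(Z)=0$ if $Q\notin Z$. For $Z\subset\PP^N$ Cohen--Macaulay, it is the length at $Q$ of the section of $Z$ by $\dim Z$ general hyperplanes through $Q$, and it does not decrease under proper hyperplane sections through $Q$ (see \cite[Sections~4.3 and~7.1]{Ful98}).

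Multiplicities control discrepancies at smooth points in two ways. The first is elementary \cite[(3.14.1)]{Kol97}. The second is Corti's inequality on surfaces \cite[Theorem~3.1]{Cor00}.

\begin{prop}\label{p:mult}
Let $Q$ be a smooth point of a variety $Y$, and let $t>0$ be rational.
\begin{enumerate}
\item If $D$ is an effective divisor and $t\,e_Q(D)\le1$, then $(Y,tD)$ is canonical near $Q$.
\item If $\dim Y=2$, $Z\subset Y$ is a zero-dimensional intersection of two curves, and $t^2\dim_\CC\cO_{Z,Q}<4$, then $(Y,tZ)$ is klt near $Q$.
\end{enumerate}
\end{prop}

The last ingredient is a special case of Pukhlikov's bound for cycles on smooth hypersurfaces.

\begin{prop}[{\cite[Proposition~5]{Puk02}}]\label{p:Puk}
Let $W$ be a smooth hypersurface in a projective space, and let $Z\subset W$ be a complete intersection of $k<\frac12\dim W$ members of $|\cO_W(r)|$. Then the set $\{Q\in W\mid e_Q(Z)>r^k\}$ has dimension less than $k$.
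\end{prop}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The reduction of Theorem~\ref{t:main} to a colength estimate follows \cite{dF17} and \cite{Zhu20}; compare also \cite[Theorem~1.6]{LZ21}. We give it in full.

Let $N$, $\delta$, $\nu$, $n$ and $V$ be as in the theorem. Inequality \eqref{eq:main} gives $2^n>\binom{n+\delta+4}{n+1}\ge\binom{n+3}2$, which forces $n\ge5$.

\begin{lem}\label{l:fact}
The hypersurface $V$ is normal and factorial, and $\Cl(V)$ is generated by $\cO_V(1)\cong\cO_V(-K_V)$.
\end{lem}

\begin{proof}
The affine cone over $V$ is a hypersurface whose singular locus has codimension at least $N-1-\delta=n+2\ge4$. By Grothendieck's theorem \cite[Expos\'e~XI, Corollaire~3.14]{Gro68}, a local complete intersection ring that is factorial in codimension at most $3$ is factorial. So the local ring of the cone at its vertex is factorial, and hence so is the homogeneous coordinate ring of $V$. The canonical class is given by adjunction.
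\end{proof}

Terminality and superrigidity will both follow from the next statement.

\begin{thm}\label{t:terminal}
Let $D,D'\in|\cO_V(r)|$, with $r\ge1$, be divisors without common components, and let $B=D\cap D'$. Then $(V,cB)$ is terminal for every rational number $c$ with $0<c<1/r$.
\end{thm}

We keep this notation in the following three lemmas.

\begin{lem}\label{l:point}
Let $(Z,k)$ be either $(D,1)$ or $(B,2)$. Every closed subvariety $T\subset V$ of dimension at least $\delta+1+k$ contains a smooth point $Q$ of $V$ with $e_Q(Z)\le r^k$.
\end{lem}

\begin{proof}
Let $W\subset V$ be cut out by $\delta+1$ general hyperplanes. Then $W$ is a smooth hypersurface of dimension $n+1>2k$, it misses $\Sing V$, and it meets $Z$ properly. Since $\dim(T\cap W)\ge k$, Proposition~\ref{p:Puk} provides a point $Q\in T\cap W$ with $e_Q(Z)\le e_Q(Z|_W)\le r^k$.
\end{proof}

\begin{lem}\label{l:double}
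The non-klt locus of $(V,2cB)$ has dimension at most $\delta+2$.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{l:point}, this locus contains a smooth point $Q$ of $V$ with $e_Q(B)\le r^2$. Let $S\subset V$ be a surface cut out by general hyperplanes through $Q$. It is smooth at $Q$, and $B|_S$ has length $e_Q(B)$ there. As $(2c)^2r^2<4$, Proposition~\ref{p:mult}(2) shows that $(S,2cB|_S)$ is klt near $Q$. By Proposition~\ref{p:inv}, so is $(V,2cB)$, a contradiction.
\end{proof}

\begin{lem}\label{l:closed}
If $F$ is a divisor over $V$ whose center is a closed point $P$, then $a_F(V,cB)>\delta+2$.
\end{lem}

\begin{proof}
Let $X\subset\PP^{n+1}$ be the section of $V$ by $\delta+2$ general hyperplanes through $P$. It is a normal hypersurface of dimension $n$, and $\cO_X(K_X)\cong\cO_X(\delta+1)$. By Definition~\ref{d:type} we have $(\fm_{X,P})^{\nu-1}\subset\overline{\Jac_X}$ in $\cO_{X,P}$; this is automatic if $V$ is smooth at $P$.

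The hyperplanes through $P$ have no base points on $V\setminus\{P\}$. So Lemma~\ref{l:double} and Bertini's theorem show that $(X,2cB|_X)$ is klt outside a finite set. In other words, $\cJ(X,2cB|_X)$ defines a finite, possibly empty, subscheme $\Sigma\subset X$. Since $2cr<2$, Theorem~\ref{t:Nadel} gives
\[
H^1\big(X,\cJ(X,2cB|_X)\otimes\cO_X(\delta+3)\big)=0,
\]
and therefore
\begin{equation}\label{eq:upper}
h^0(\Sigma,\cO_\Sigma)\le h^0(X,\cO_X(\delta+3))\le h^0(\PP^{n+1},\cO(\delta+3))=\binom{N+1}{\delta+3}.
\end{equation}

Suppose that $(X,cB|_X)$ is not klt near $P$. Then $a_E(X,cB|_X)\le0$ for some $E$ whose center contains $P$. This center lies in $\Sigma$, so it equals $P$. Proposition~\ref{p:colength}, applied in an affine chart with origin $P$, gives
\[
h^0(\Sigma,\cO_\Sigma)\ge\sum_{k=0}^{n-\nu+1}\binom nk .
\]
Together with \eqref{eq:upper}, this contradicts \eqref{eq:main}.

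Hence $(X,cB|_X)$ is klt near $P$. By Proposition~\ref{p:inv}, so is $(V,cB+(\delta+2)P)$. In particular $a_F(V,cB)>(\delta+2)\val_F(P)\ge\delta+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:terminal}]
Let $E$ be an exceptional divisor over $V$, with center $C$. We must show that $a_E(V,cB)>1$.

Suppose first that $\dim C\ge\delta+2$. By Lemma~\ref{l:point}, $C$ contains a smooth point $Q$ of $V$ with $e_Q(D)\le r$. Then $a_E(V)\ge2$, and $a_E(V,\frac1rD)\ge1$ by Proposition~\ref{p:mult}(1). Thus
\[
a_E(V,cB)\ge a_E(V,cD)=(1-cr)\,a_E(V)+cr\,a_E(V,\tfrac1rD)>1.
\]

Suppose now that $\dim C\le\delta+1$. Realize $E$ on a log resolution $f\colon V'\to V$ of $(V,B)$. Choose a closed point of $E$ lying on no other component of the exceptional locus or of $f^{-1}B$, and let $\Gamma$ be an irreducible component, through this point, of the fiber of $E\to C$. The codimension $w$ of $\Gamma$ in $V'$ is at most $\dim C+1\le\delta+2$. Let $F$ be the divisor obtained by blowing up $V'$ at the generic point of $\Gamma$ (so $F=E$ if $w=1$). Its center on $V$ is a closed point, and
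\[
a_F(V,cB)=a_E(V,cB)+w-1.
\]
Lemma~\ref{l:closed} now gives $a_E(V,cB)>\delta+3-w\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:fact}, $V$ is a factorial Fano variety of Picard number one. Applying Theorem~\ref{t:terminal} to two general hyperplane sections, we see that $V$ is terminal.

Assume that $V$ is not birationally superrigid, and let $\cH$ and $r$ be given by Theorem~\ref{t:NF}. By Lemma~\ref{l:fact}, $r$ is an integer and $\cH\subset|\cO_V(r)|$. Two general members of $\cH$ have no common component, and their intersection $B$ contains the base scheme $\Bs\cH$. Letting $c\to1/r$ in Theorem~\ref{t:terminal} shows that $(V,\frac1rB)$ is canonical. Hence so is $(V,\frac1r\Bs\cH)$, a contradiction.

Therefore $V$ is birationally superrigid. Applying the definition to birational self-maps gives $\Bir(V)=\Aut(V)$. Finally, $V\not\cong\PP^{N-1}$ because $K_V$ generates $\Cl(V)$, and so $V$ is irrational.
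\end{proof}

\begin{thebibliography}{BMW24}

\bibitem[BMW24]{BMW24}
D.~Bath, M.~Musta\c{t}\u{a}, and U.~Walther, \emph{Singularities of square-free polynomials}, arXiv:2412.11309.

\bibitem[Bro09]{Bro09}
F.~Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.

\bibitem[Cor95]{Cor95}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[Cor00]{Cor00}
A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 259--312.

\bibitem[dF13]{dF13}
T.~de Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. \textbf{192} (2013), 533--566; erratum, \textbf{203} (2016), 675--680.

\bibitem[dF17]{dF17}
T.~de Fernex, \emph{Birational rigidity of singular Fano hypersurfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 911--929.

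\bibitem[dF21]{dF21}
T.~de Fernex, \emph{Birational rigidity and K-stability of Fano hypersurfaces with ordinary double points}, arXiv:2111.09911.

\bibitem[dFM15]{dFM15}
T.~de Fernex and M.~Musta\c{t}\u{a}, \emph{The volume of a set of arcs on a variety}, Rev. Roumaine Math. Pures Appl. \textbf{60} (2015), 375--401.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro68]{Gro68}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem[IM71]{IM71}
V.~A.~Iskovskikh and Yu.~I.~Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

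\bibitem[Kol19]{Kol19}
J.~Koll\'ar, \emph{The rigidity theorem of Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de Fernex--Ein--Musta\c{t}\u{a}--Zhuang}, Birational geometry of hypersurfaces, Springer, 2019; arXiv:1807.00863.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LZ21]{LZ21}
Y.~Liu and Z.~Zhuang, \emph{Birational superrigidity and K-stability of singular Fano complete intersections}, Int. Math. Res. Not. (2021); arXiv:1803.08871.

\bibitem[Puk02]{Puk02}
A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002), 1243--1269.

\bibitem[Suz17]{Suz17}
F.~Suzuki, \emph{Birational rigidity of complete intersections}, Math. Z. \textbf{285} (2017); arXiv:1507.00285.

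\bibitem[Zhu20]{Zhu20}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one} (with an appendix written jointly with C.~Stibitz), Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1802.08389.

\end{thebibliography}

\end{document}
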